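\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\bp}{\mathbf p}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfD}{\mathsf D}
\newcommand{\lec}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\curl}{curl}
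\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[The Euler-plate system with velocities below $H^1$]{Local well-posedness of the Euler-plate system\\ with velocities below $H^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a three-dimensional incompressible inviscid fluid in a periodic channel whose upper wall is an elastic plate. We prove local existence, uniqueness, and continuous dependence for initial fluid velocities in $H^{5/6+}$ with H\"older continuous vorticity and plate velocities in $H^{1/3+}$. The time of existence is independent of the damping, which may vanish. With positive damping, the exponents improve to $H^{1/2+}$ and $H^{0+}$, which is the whole range above the energy space of the plate. The earlier theory required $H^{2.5+}$ and $H^{2+}$.
\end{abstract}

\maketitle
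\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
We study the Cauchy problem for an ideal fluid which fills the channel $\Omega(t)=\{(x,y_3):x\in\TT^2,\ 0<y_3<1+w(x,t)\}$ and obeys the Euler equations
\begin{equation}\label{euler}
u_t+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0 .
\end{equation}
The bottom is rigid and impermeable. The top is a plate, which has the same normal velocity as the fluid and satisfies
\begin{equation}\label{plate}
w_{tt}+\Delta_x^2w-\nu\Delta_xw_t=p ,
\end{equation}
where $\nu\in[0,1]$ is the damping coefficient and $p$ is evaluated on the plate.

For viscous fluids, there is a large literature on this problem; see, e.g., \cite{CDEG,GH}. The inviscid system was treated by Kukavica and Tuffaha \cite{KT}, who constructed solutions for $u_0\in H^3$ and found a~priori estimates in $H^{2.5+}$; a~priori estimates for a nonlinear plate are in \cite{BKMT}. Ayd{\i}n, Kukavica, and Tuffaha \cite{AKT} then proved local existence and uniqueness for a flat initial plate, $u_0\in H^{2.5+}$, and $w_t(0)\in H^{2+}$. This is the result we improve. Much rougher data can be handled when the fluid is two-dimensional and irrotational. In that case, finite energy data have global weak solutions \cite{AlKT}, and on the line the problem is globally well-posed, both without damping \cite{ASY} and with it \cite{WY}. Rough two-dimensional irrotational waves under a massless nonlinear sheet are studied in \cite{WaY}.

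The exponent $2.5$ makes the velocity Lipschitz, which is the usual requirement for transporting the vorticity. We show that only the vorticity has to be regular, and that the potential flow generated by the plate may be far rougher. Theorem~\ref{T01} gives local well-posedness for
\[
(w,w_t)\in H^{2+\delta}\times H^{\delta},\qquad u\in H^{1/2+\delta},\qquad \curl u\in C^{\alpha},
\]
where $\delta>1/3$ for all $\nu\in[0,1]$, and $\delta>0$ for $\nu>0$. The energy of the plate corresponds to $\delta=0$.

The proof has three ingredients. First, the part of the velocity at frequency $N$ oscillates in time at frequency $N^2$, so its net effect on a particle is a quadratic drift. This is the classical Stokes drift; cf.~\cite{AMc}. We isolate it by a change of variables built along a smoothing parameter, in the spirit of Tao's caloric gauge \cite{T}. The flow is then $C^{1,\alpha}$ provided that slightly more than $\alpha$ derivatives of the plate velocity are square integrable in time along every trajectory. Second, we prove such a bound. The Strichartz estimates of \cite{BGT} lose half a derivative here. We show that along any $H^1$ curve the loss is only one third, by following wave packets as they wind $N^{1/3}$ times around the torus. Third, we estimate the difference of two solutions with a modified energy. Applied to a solution and its time translates, this also propagates the regularity. The unknown $m$ below, the Schr\"odinger form of the plate equation, and the use of $H^{-1}$ for differences come from \cite{ASY}. We also use the ideas of paralinearization \cite{AM}, of wave packets for rough coefficients \cite{KoT}, and of angular decomposition for resonant triples \cite{BHHT}.

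We do not reach the range $0<\delta\le1/3$ for $\nu=0$, and we assume that the initial displacement is small (it is zero in \cite{AKT}). For our method, the first restriction is arithmetic. Even for free waves and a straight trajectory, the square of the loss is comparable to the maximal number of lattice points within $1/N$ of a circle of radius about $N$ with a given real center. Our exponent matches the classical bound $N^{2/3}$ for this number; see \cite{H}. The full range would require the bound $N^{\ep}$, which to our knowledge is open.

Section~\ref{sec2} contains the change of variables and the statements. We construct the solutions in Section~\ref{sec3} and prove uniqueness and stability in Section~\ref{sec4}.

\section{The Euler-plate system and the main results}\label{sec2}

\subsection{The ALE coordinates}
Let $\TT^2=\mathbb R^2/2\pi\ZZ^2$; the value of the period plays no role. We write $(x,z)$ for the points of $\Omega=\TT^2\times(0,1)$, and set $d=1-z$, $\Gamma_0=\{z=0\}$, and $\Gamma_1=\{z=1\}$. Fourier coefficients, the operator $\Lambda=(-\Delta_x)^{1/2}$, and the dyadic projections $P_N$, $N\ge1$, refer to the variable $x$. We abbreviate $\|\cdot\|=\|\cdot\|_{L^2}$ and $L^p_TY=L^p((0,T);Y)$, and $\langle\cdot,\cdot\rangle$ is the real inner product of $L^2(\TT^2)$.

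For $h$ with mean zero, let $\psi[h]$ and $\chi[h]$ be the harmonic functions in $\Omega$ such that $\psi[h]$ and $\partial_z\chi[h]$ equal $h$ on $\Gamma_1$ and $0$ on $\Gamma_0$. The displacement $w$ has mean zero. As in \cite{KT,AKT}, we put
\[
\psi=\psi[w],\qquad \eta=(x,z+\psi),\qquad a=(\nabla\eta)^{-1},\qquad J=1+\partial_z\psi,\qquad G=Jaa^T ,
\]
and $v=u\circ\eta$, $q=p\circ\eta$. Note that $G-I$ is a power series in $\nabla\psi$ without a constant term. Set
\[
\theta=(\nabla\eta)^Tv,\qquad \zeta=\curl\theta=Ja\,(\curl u)\circ\eta,\qquad V=a(v-\eta_t).
\]
Then \eqref{euler}--\eqref{plate} become
\begin{equation}\label{ALE}
\begin{aligned}
&\theta_t+\zeta\times V+\nabla\bigl(q+\tfrac12|v|^2-v_3\psi_t\bigr)=0,\qquad \dv(G\theta)=0&&\text{in }\Omega,\\
&(G\theta)_3=w_t,\qquad w_{tt}+\Lambda^4w+\nu\Lambda^2w_t=q&&\text{on }\Gamma_1,\\
&(G\theta)_3=0&&\text{on }\Gamma_0 .
\end{aligned}
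\end{equation}
Let $\PP$ be the Leray projection onto the divergence-free fields tangent to $\partial\Omega$. Write $\beta=\PP\theta$, $\theta=\beta+\nabla\phi$, and $(I-\PP)(\zeta\times V)=\nabla\pi$. The first equation in \eqref{ALE} is equivalent to the pair
\begin{gather}
\beta_t+\PP(\zeta\times V)=0,\qquad\text{where }\zeta=\curl\beta,\label{beta}\\
q=-\phi_t-\pi-\tfrac12|v|^2+v_3\psi_t+c(t),\label{bern}
\end{gather}
where $c(t)$ is fixed by $\int_{\Gamma_1}q=0$. If $v\in L^\infty_TH^{1/2+\delta}$ and $\zeta$ is bounded, then \eqref{bern} defines the trace of $q$ on $\Gamma_1$. We understand \eqref{ALE} in the sense of distributions, with this trace. The Schauder estimates in the flat channel give
\begin{equation}\label{divcurl}
\|\PP F\|_{C^{1,\alpha}}\le C(\|\curl F\|_{C^\alpha}+\|F\|).
\end{equation}

\subsection{The main result}

\begin{theorem}[Local well-posedness]\label{T01}
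Let $\nu\in[0,1]$, $\delta\in(0,1/2]$, and $\alpha>0$ satisfy
\[
\text{\rm(A)}\quad \delta>\tfrac13+\alpha\qquad\text{or}\qquad\text{\rm(B)}\quad \nu>0\ \text{ and }\ \delta>\alpha .
\]
There is $\ep_0=\ep_0(\delta,\alpha)>0$ with the following property. Let $(w_0,w_1)\in H^{2+\delta}\times H^\delta$ have mean zero, with $\|w_0\|_{H^{2+\delta}}\le\ep_0/2$. Let $u_0\in L^2(\Omega(0))$ be divergence-free, with $\curl u_0\in C^\alpha(\overline{\Omega(0)})$, $u_0\cdot(-\nabla w_0,1)=w_1$ on the top, and $u_0\cdot e_3=0$ on the bottom. Then \eqref{ALE} has a solution with the data $(w,w_t,u)(0)=(w_0,w_1,u_0)$ such that
\begin{equation}\label{class}
(w,w_t)\in C([0,T];H^{2+\delta}\times H^\delta),\qquad v\in L^\infty_TH^{1/2+\delta}(\Omega),\qquad \zeta\in L^\infty_TC^\alpha(\overline\Omega).
\end{equation}
The time $T>0$ depends only on $\delta$, $\alpha$, and the norms of the data, and in case {\rm(B)} also on $\nu$.

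The solution is unique in the class \eqref{class}, even if continuity in time is replaced by boundedness. If the data $(w_0,w_1,v(0))$ converge in $H^{2+\delta}\times H^\delta\times L^2$ with the vorticities bounded in $C^\alpha$, then $(w,w_t,v)$ converge in the same space, uniformly on $[0,T]$.
\end{theorem}

Thus, for a flat initial plate, every compatible $u_0\in H^r$ with H\"older continuous vorticity is allowed if $r>5/6$, or if $r>1/2$ and $\nu>0$. This includes the data of \cite{AKT}, since $H^{1.5+}$ embeds into a H\"older space.

Fix $\ep>0$ sufficiently small depending on $\delta$ and $\alpha$, set $\delta'=\delta-\ep$ and $\mu=\frac12-\ep$, and then take $\ep_0$ sufficiently small. Put
\[
\cE(t)=\|w(t)\|_{H^{2+\delta}}+\|w_t(t)\|_{H^\delta}+\|\beta(t)\|_{C^{1,\alpha}} .
\]
A pair $(w,\beta)$ on $[0,T]$, where $T\le1$ and $\beta=\PP\beta\in C([0,T];L^2)$, is called \emph{$M$-admissible} if $\cE\le M$ and $\|w\|_{H^{2+\delta'}}\le\ep_0$. The constants $C$ and $C_0$ depend only on $\delta$ and $\alpha$. Those implied by $\lec$ may also depend on $M$, but not on $\nu$ or $T$.

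We next eliminate the pressure. For $r=0,1$, let $\cT_rF=\nabla\phi$, where
\[
\int_\Omega G\nabla\phi\cdot\nabla\varphi+r\int_{\Gamma_1}\phi\varphi=\int_\Omega F\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^1(\Omega).
\]
The velocity is recovered from $(w,\beta)$ by
\begin{equation}\label{vel}
v=\xi[w_t]+v^\beta,\qquad \xi[h]=a^T\cT_0\nabla\chi[h],\qquad v^\beta=a^T(I-\cT_0G)\beta .
\end{equation}
We regard these fields also as fields on $\Omega(t)$, with the gradient $\nabla_y=a^T\nabla$. There, $\xi[h]$ is the potential flow with the flux $h$ through the top, and $v^\beta$ is divergence-free and tangent to the boundary. Let $\cN h$ and $\cR h$ be the mean-free traces on $\Gamma_1$ of the potentials of $\cT_0\nabla\chi[h]$ and $\cT_1\nabla\chi[h]$, respectively. Define
\[
m=w_t+\cN w_t,\qquad \cK(w,m)=-\tfrac12\langle\cR m,m\rangle,\qquad
\langle\cF,h\rangle=\int_{\Omega(t)}v^\beta\otimes(2v-v^\beta):\nabla_y\xi[h]\,dy .
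\]
Then $w_t=m-\cR m=m+\cK_m$, where $\cK_w$ and $\cK_m$ are the $L^2$ gradients of $\cK$. We show in Lemma~\ref{Lequiv} that, given \eqref{beta}, the plate equation is equivalent to
\begin{equation}\label{meq}
m_t+\Lambda^4w+\nu\Lambda^2w_t=-\cK_w+\cF .
\end{equation}
With $U=\Lambda^2w+im$, the equations for $w$ and $m$ read
\begin{equation}\label{Ueq}
U_t=LU+\cQ,\qquad LU=-i\Lambda^2U-i\nu\Lambda^2\im U,\qquad \cQ=(1-i\nu)\Lambda^2\cK_m-i\cK_w+i\cF .
\end{equation}
From here on, a solution is a pair satisfying \eqref{beta} and \eqref{Ueq}. The theorem follows from the next three statements.

\begin{proposition}[Local existence with damping]\label{P01}
Let $\nu>0$ and $M\ge1$. If $\cE(0)\le M$ and $\|w_0\|_{H^{2+\delta'}}\le3\ep_0/4$, then there is a $C_0M$-admissible solution on an interval whose length depends only on $M$ and $\nu$.
\end{proposition}

\begin{proposition}[A priori bound]\label{P02}
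There is $T_0>0$, depending on $M$ and in case {\rm(B)} on $\nu$, such that every $M$-admissible solution on $[0,T]$ with $T\le T_0$ satisfies $\cE(t)\le C_0\max\{\cE(0),1\}$ and $U\in C([0,T];H^\delta)$.
\end{proposition}

\begin{proposition}[Stability]\label{P03}
For $T_0$ as above, any two $M$-admissible solutions on $[0,T]$ with $T\le T_0$ satisfy
\begin{gather*}
\|U-\tilde U\|_{L^\infty_TH^{-1}}\le C\|U(0)-\tilde U(0)\|_{H^{-1}}+\|\beta(0)-\tilde\beta(0)\|,\\
\|\beta-\tilde\beta\|_{L^\infty_TL^2}\lec\|U(0)-\tilde U(0)\|_{H^{-1}}+\|\beta(0)-\tilde\beta(0)\| .
\end{gather*}
\end{proposition}

The proof of Proposition~\ref{P02} uses Proposition~\ref{P03}. The latter is proved in Section~\ref{sec4}, independently of the former.

\section{Proof of Theorem~\ref{T01}: Existence}\label{sec3}

We first derive existence from Propositions~\ref{P01} and~\ref{P02} and the estimates below.

\begin{proof}[Proof of Theorem~\ref{T01}: Existence]
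Let $M=\max\{\cE(0),1\}$, which is finite by \eqref{divcurl}, and let $M_1=C_0^2M$. By interpolation, an $M_1$-admissible pair satisfies $\|w(t)-w_0\|_{H^{2+\delta'}}\le CM_1t^{\ep/2}$. Choose $T\le T_0(M_1)$ so that this is at most $\ep_0/4$ for $t\le T$.

Let $\nu>0$. If an $M_1$-admissible solution exists on $[0,t_0]$ with $t_0<T$, then $\cE(t_0)\le C_0M$ by Proposition~\ref{P02}, and $\|w(t_0)\|_{H^{2+\delta'}}\le3\ep_0/4$. Proposition~\ref{P01} extends it as an $M_1$-admissible solution by an amount of time independent of $t_0$. After finitely many steps we reach $T$.

In case (A), the time $T$ does not depend on $\nu$. The pairs $(U^\nu,\beta^\nu)$ are bounded in $L^\infty_T(H^\delta\times C^{1,\alpha})$, and their time derivatives are bounded in $L^\infty_T(H^{-2}\times L^2)$. Along a sequence $\nu\to0$, they converge in $C([0,T];H^{\delta'}\times C^1)$. Hence $\zeta\times V$ converges in $L^2$, and $\cQ$ converges by \eqref{Qdiff} and \eqref{bL2}. The limit is an $M_1$-admissible solution with $\nu=0$. In all cases, \eqref{class} follows from Proposition~\ref{P02} and Lemma~\ref{LF}.
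\end{proof}

\subsection{Pressure estimates}
For $q\in\{1,\infty\}$, put $[F]_q(k)=\|\hat F(k,\cdot)\|_{L^q(0,1)}$. Let $\ell^2_s$ be the Fourier image of $H^s(\TT^2)$, and let
\[
\cH^{b,s}=L^2\bigl((0,1),d^{2b}dz;H^s(\TT^2)\bigr).
\]
We call a norm $E$ on functions on $\Omega$ or $\Omega\times(0,T)$ \emph{regular} if it is monotone in $|F|$ and invariant under translations in $x$, and if the operators $F\mapsto\int_0^1Ne^{-cN|z-z'|}F(x,z')\,dz'$ are bounded on $E$ uniformly in $N\geq1$. Examples are $L^q_zL^p_x$, and $\|d^sF\|_{L^\infty}$ for $0\le s\le2\mu$. The norms we use are regular with uniform constants. Set
\[
\|F\|_{E^\ep}=\|F\|_E+\sup_y|y|^{-\ep}\|F(\cdot+y,\cdot)-F\|_E\approx\sup_NN^\ep\|P_NF\|_E .
\]
H\"older's inequality holds in the spaces $E^\ep$ whenever it holds in the spaces $E$. From the explicit formula for $\chi$,
\begin{equation}\label{poisson}
\begin{gathered}
[\nabla\chi[h]]_q\le C|k|^{-1/q}|\hat h|,\qquad \|\nabla\chi[h]\|_{\cH^{b,s}}\le C\|h\|_{H^{s-b-1/2}}\quad(|b|\le\mu),\\
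\|\nabla\chi[P_Nh](\cdot,z)\|_{L^p}\le Ce^{-cNd}\|P_Nh\|_{L^p} .
\end{gathered}
\end{equation}
The field $\nabla\psi[h]$ obeys the same bounds as $\nabla\chi[\Lambda h]$.

\begin{lemma}\label{Lell}
Let $\|w\|_{H^{2+\delta'}}\le\ep_0$, and let $\mathcal S$ be $\cT_0$, $\cT_1$, or the multiplication by a fixed analytic function of $\nabla\psi$. Then $\mathcal S$ is bounded on $C^\ep(\overline\Omega)$, on $C^\alpha(\overline\Omega)$, on $\cH^{b,s}$ for $|b|\le\mu$ and $|s|\le1+\ep$, and on $E^\ep$ for regular $E$. Moreover,
\[
[\mathcal SF]_q\le C\kappa*[F]_q,\qquad \kappa=\sum_{j\ge0}\bigl(C|k||\hat w|\bigr)^{*j},
\]
and $\|\kappa\|_{\ell^2_{1+\delta'}}\le C$, $\|\kappa\|_{\ell^2_{1+\delta}}\le C(1+\|w\|_{H^{2+\delta}})$.
\end{lemma}

\begin{proof}
Let $\cT_r^\circ$ correspond to $G=I$. At a frequency $k\ne0$, the Green function of this problem is
\[
\frac{\cosh(|k|z_<)\,\bigl(|k|\cosh(|k|(1-z_>))+r\sinh(|k|(1-z_>))\bigr)}{|k|(|k|\sinh|k|+r\cosh|k|)},
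\]
where $z_<$ and $z_>$ are the smaller and the larger of $z,z'$. Hence $\cT_r^\circ F-F_3e_3$ vanishes at $k=0$, and for $k\ne0$ it is given by an integral operator in $z$ whose kernel satisfies
\begin{equation}\label{kernel}
|\partial_k^j\mathcal G_k(z,z')|\le C_j|k|^{1-|j|}e^{-|k||z-z'|/2}.
\end{equation}
This gives $[\cT_r^\circ F]_q\le C[F]_q$. It gives the boundedness on $\cH^{b,s}$, since $d^{2b}$ is an $A_2$ weight. It also shows that the kernel of $P_N\mathcal G$ is dominated by $N^3\langle Nx\rangle^{-3}e^{-cN|z-z'|}$, which gives the boundedness on $E^\ep$. The H\"older bounds are the classical Schauder estimates.

Now $\cT_r=\sum_j(\cT_r^\circ(I-G))^j\cT_r^\circ$. The field $\nabla\psi$ is $O(\ep_0)$ in $C^\alpha$ and in $L^\infty_zH^{1+\delta'}_x$, so it is a small multiplier on each of the spaces. Also, $[\nabla\psi]_\infty\le C|k||\hat w|$, which is $O(\ep_0)$ in the convolution algebras $\ell^2_{1+\delta'}\subset\ell^1$. Thus all the series converge. The last bound follows from $\|g^{*j}\|_{\ell^2_{1+\delta}}\le Cj^{3}\|g\|_{\ell^1}^{j-1}\|g\|_{\ell^2_{1+\delta}}$.
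\end{proof}

We allow the constant in the definition of $\kappa$ to increase finitely many times, so that $\kappa$ absorbs its convolution powers. Denote by $\cI_w(g_1,\dots,g_{j+2})$, where $(g_i)=(m,m',\Lambda h_1,\dots,\Lambda h_j)$, the $j$-th derivative in $w$ of
\[
\langle\cR m,m'\rangle=\int_\Omega\nabla\chi[m']\cdot\cT_1\nabla\chi[m]
\]
in the directions $h_1,\dots,h_j$. We only need $j\le3$. The derivative of $\cT_1$ in the direction $h$ is $-\cT_1\,G'(\nabla\psi)\nabla\psi[h]\,\cT_1$. Therefore, $\cI_w$ is a finite sum of integrals in which $\nabla\chi[m]$, the $\nabla\psi[h_i]$, and $\nabla\chi[m']$ are multiplied in succession, with operators from Lemma~\ref{Lell} applied in between. We place one factor in $L^1_z$ and the others in $L^\infty_z$, and use \eqref{poisson}. This yields
\begin{equation}\label{four}
|\cI_w(e^{ik_1\cdot x},\dots,e^{ik_{j+2}\cdot x})|\le C\,\frac{\kappa(k_1+\dots+k_{j+2})}{\max_i|k_i|}.
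\end{equation}
If one of the $g_i$ has frequency $\sim N$, the same argument in the spaces $(L^q_zL^p_x)^\ep$ gives
\begin{equation}\label{phys}
|\cI_w(g_1,\dots,g_{j+2})|\le CN^{-1}\prod_i\|g_i\|_{B^\ep_{p_i,\infty}},\qquad \sum_i\frac1{p_i}=1 .
\end{equation}
The bound \eqref{four} also holds for $\cN$. In particular, $\|U\|_{H^\delta}$ is equivalent to $\|w\|_{H^{2+\delta}}+\|w_t\|_{H^\delta}$, with constants independent of $M$.

We view $\cK$ as a function of $U$ and denote its real derivatives by $\cK''$ and $\cK'''$. Let $\bp=\nabla\psi|_{\Gamma_1}$, and let $\tilde P_N$ be a smooth even cutoff to $|k|\sim N$ which equals $1$ for $N/8\le|k|\le8N$.

\begin{lemma}\label{LK}
For an $M$-admissible pair,
\begin{gather}
\|\cK_m\|_{H^{1+\delta}}+\|\cK_w\|_{H^{2\delta-1}}\lec1,\label{K1}\\
|\cK''(U)[\Lambda f,\Lambda g]|\lec\|f\|\,\|g\|_{H^1}.\label{K2}
\end{gather}
If $\delta>1/3$, there are real even symbols $r_j$, $j\in\mathbb N_0^3$, with $|k||r_j|+|k|^2|\nabla r_j|\le C^{|j|+1}$, such that
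\begin{equation}\label{K3}
\Bigl\|P_N\Bigl(\cR m-\sum_j\bp^jr_j(D)\tilde P_Nm\Bigr)\Bigr\|\lec N^{-4/3-\delta}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{four}, $|k||\widehat{\cK_m}|\lec\kappa*|\hat m|$ and $|\widehat{\cK_w}|\lec\kappa*|\hat m|*|\hat m|$. Since $H^\delta\cdot H^\delta\subset H^{2\delta-1}$, we get \eqref{K1}.

The increment $\Lambda f$ of $U$ changes $\Lambda w$ by $\re f$ and $m$ by $\Lambda\im f$. To bound $\cK_{mm}$, use the frequency of $f$ in the denominator of \eqref{four}. For $\cK_{wm}$, use the frequency of the increment of $m$. For $\cK_{ww}$, use the frequency of one factor $m$, and note that $|k|^{-1}\hat m\in\ell^1$. The first term is then bounded by $\|f\|\|\Lambda g\|$. The other two are bounded by $\|f\|\|g\|_{H^1}\|m\|_{H^\delta}$, since $H^1\cdot H^\delta\subset L^2$. This proves \eqref{K2}.

By \eqref{four}, the frequencies $|k|\sim K$ of $(1-\tilde P_N)m$ contribute $O(N^{-1}\max\{N,K\}^{-1-\delta}K^{1-\delta})$ to $\|P_N\cR m\|$. The sum over $K$ is $O(N^{-1-2\delta})$. For $|k|\sim N$, expand $\cR e^{ik\cdot x}$ in powers of $\nabla\psi$, and expand each factor $\nabla\psi$ in a Fourier series. Consider a term of degree $n$ with the modes $\ell_1,\dots,\ell_n$. In this term, replace each $\widehat{\nabla\psi}(\ell_i,z)$ by $\hat\bp(\ell_i)$, and evaluate the symbols of $\cT_1^\circ$ and of the test field $\nabla\chi$ at $k$ instead of the shifted frequencies. We claim that the error is at most
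\[
C^{n+1}N^{-1}\min\Bigl\{1,\sum_i|\ell_i|/N\Bigr\}\prod_i|\ell_i||\hat w(\ell_i)| .
\]
If $\sum|\ell_i|\ge|k|/2$, this bounds both terms separately. Otherwise all frequencies are comparable to $N$. By \eqref{kernel}, the symbol of $\cT_1^\circ$ is then bounded on $L^1((1+Nd)\,dz)$, and it is Lipschitz in $k$ with the constant $C/N$. The profile of $\nabla\chi[e^{ik\cdot x}]$ has norm $O(1/N)$ in this space, and it is Lipschitz in $k$ with the constant $C/N$ in $L^\infty_z$. Finally, $|\widehat{\nabla\psi}(\ell,z)-\hat\bp(\ell)|\le Cd|\ell|^2|\hat w(\ell)|$. Making the replacements one at a time proves the claim.

We bound the minimum by $N^{-1/3}\sum_i|\ell_i|^{1/3}$ and use $\sum|\ell|^{4/3}|\hat w(\ell)|\lec1$. The errors then sum to an operator of norm $O(N^{-4/3})$ on $L^2$. The modified terms sum to $\sum_j\bp^jr_j(D)$. Here, for a constant vector $\bp$, the function $\sum_j\bp^jr_j(k)$ is the symbol of $\cR$ with the constant matrix $G(\bp)$. That operator is real and symmetric, so the $r_j$ are real and even. Their bounds follow from \eqref{kernel}.
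\end{proof}

Next, we estimate the contribution of the vorticity. Set
\[
\sfb(t)=1+\sup_NN^{2\ep-1/2}\|P_Nw_t(t)\|_{L^\infty}.
\]
When two pairs are compared, $\sfb$ denotes the sum of their two functions.

\begin{lemma}\label{LF}
For $M$-admissible pairs,
\begin{gather}
\|v\|_{H^{1/2+\delta}(\Omega)}+\|\cF\|\lec1,\qquad |v|\lec\sfb\,d^{-\mu},\label{F1}\\
\|\cF-\tilde\cF\|_{H^{-1}}\lec\sfb\,\bigl(\|w-\tilde w\|_{H^1}+\|w_t-\tilde w_t\|_{H^{-1}}+\|\beta-\tilde\beta\|\bigr).\label{F2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{poisson} and Lemma~\ref{Lell}, we have $v^\beta\in C^\alpha\cap\cH^{-\mu,1}$ and $v\in\cH^{\mu,1}\cap\cH^{0,1/2+\delta}$. Using the norms $\|d^sF\|_{L^\infty}$ with $s=\mu$ and $s=2\mu$, we also get $|v|\lec\sfb d^{-\mu}$ and $|v|\lec d^{-2\mu}$.

A symmetric trace-free matrix is determined by its restriction to a plane. Hence the Eulerian gradient of a divergence-free field is a linear combination of its curl and of its derivatives $\nabla_x$ in the ALE variables, with coefficients analytic in $\nabla\psi$. In particular, $\partial_zv\in\cH^{0,\delta-1/2}$, and the intermediate derivative theorem gives $v\in H^{1/2+\delta}(\Omega)$. Applied to $\xi[h]$, the same remark gives
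\[
\langle\cF,h\rangle=\int_\Omega Y:\nabla_x\xi[h],\qquad Y=\mathsf M(\nabla\psi)[v^\beta,2v-v^\beta],
\]
where $\mathsf M$ is an analytic family of bilinear maps. Since $\nabla\psi\in\cH^{-\mu,1}$, the bounds above imply $\|\nabla_xY\|_{\cH^{\mu,0}}\lec1$. As $\|\xi[h]\|_{\cH^{-\mu,0}}\lec\|h\|$, we obtain \eqref{F1}.

For \eqref{F2}, let $\|h\|_{H^1}=1$, and let $D$ be the sum of the three norms on the right side. Then
\[
\|\nabla_x\xi[h]\|_{\cH^{-\mu,\ep}}\lec1,\qquad \|\nabla\psi-\nabla\tilde\psi\|_{\cH^{-\mu,\ep}}\lec D .
\]
By \eqref{F1}, multiplication by $v$ maps $\cH^{-\mu,0}$ into $L^2$ with norm $O(\sfb)$. We use $\cT_0-\tilde\cT_0=-\cT_0(G-\tilde G)\tilde\cT_0$. It shows that $\|v^\beta-\tilde v^{\tilde\beta}\|\lec D$, and that $v-\tilde v$ equals $\xi[w_t-\tilde w_t]$ plus a term which is $O(\sfb D)$ in $L^2$. We now vary the factors in $\cF$ one at a time.

The variations of $\mathsf M$ and $v^\beta$ are $O(D)$ in $L^2$, and they are paired with $(1+|v|)|\nabla_x\xi[h]|$, which is $O(\sfb)$ in $L^2$. The $L^2$ part of $v-\tilde v$ is paired with $\mathsf Mv^\beta\nabla_x\xi[h]$. This product is bounded in $\cH^{-\mu,\ep}$, because $v^\beta\in C^\alpha$. It may thus also be paired with $\xi[w_t-\tilde w_t]$, which is $O(D)$ in $\cH^{\mu,-\ep}$. Finally, $[\xi[h]]_\infty\in\ell^2_1$ and $H^\ep\cdot H^1\subset L^2$. So the variation of $\xi[h]$ is $O(D)$ in $\cH^{-\mu,0}$, and we pair it with $\nabla_xY$.
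\end{proof}

Let $f=\Lambda^{-1}(U-\tilde U)$. From \eqref{K2} we get $\|\cK_m-\tilde\cK_m\|+\|\cK_w-\tilde\cK_w\|_{H^{-2}}\lec\|f\|$. Together with the last two lemmas, this gives
\begin{equation}\label{Qdiff}
\begin{gathered}
\|\cQ\|_{H^{\delta-1}}\lec1,\qquad \|(\cQ-i\cF)-(\tilde\cQ-i\tilde\cF)\|_{H^{-2}}\lec\|f\|,\\
\|\cF-\tilde\cF\|_{H^{-1}}\lec\sfb\,(\|f\|+\|\beta-\tilde\beta\|).
\end{gathered}
\end{equation}
The proof of the first bound applies equally to the derivative of $\cQ$ in $U$. Thus, for fixed $\beta$, the map $U\mapsto\cQ$ is Lipschitz from $H^\delta$ to $H^{\delta-1}$ on admissible states.

\begin{lemma}\label{Lequiv}
If an admissible pair satisfies \eqref{beta}, and $v$ and $q$ are given by \eqref{vel} and \eqref{bern}, then
\[
q|_{\Gamma_1}=-\partial_t(\cN w_t)-\cK_w+\cF
\]
up to a function of time. Hence \eqref{ALE} is equivalent to \eqref{beta} and \eqref{Ueq}.
\end{lemma}

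\begin{proof}
First let $w$ be smooth, and allow a residual $e=\beta_t+\PP(\zeta\times V)\in L^2$. Then $u_t+u\cdot\nabla_yu+\nabla_yp=a^Te$. Test this with $\xi=\xi[h]$, where $h$ is smooth and independent of time. With Eulerian time derivatives, the transport theorem gives
\[
\frac d{dt}\langle\cN w_t,h\rangle+\langle q,h\rangle=\int_{\Omega(t)}u\cdot(\xi_t+u\cdot\nabla_y\xi)+\int_{\Omega(t)}a^Te\cdot\xi .
\]
Since $\xi_t$ is a gradient and $\nabla_y\xi$ is symmetric, the first integral equals $\langle\cF,h\rangle$ plus its value for $\beta=0$. For $\beta=0$, \eqref{bern} reads $q=-\partial_t(\cN w_t)-\frac12|v|^2+v_3w_t$ on $\Gamma_1$. Differentiating
\[
\cK=\min_\phi\Bigl(\frac12\int_{\Omega(t)}|\nabla_y\phi|^2dy+\int_{\TT^2}\bigl(\tfrac12\phi^2-m\phi\bigr)\big|_{y_3=1+w}\,dx\Bigr)
\]
in $w$ gives $\cK_w=\frac12|v|^2-v_3w_t$ in this case. This proves the formula, with an additional term linear in $e$.

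In general, mollify $w$ in $(x,t)$ and keep $\beta$. The velocities are bounded in $L^\infty_TH^{1/2+\delta}$ and converge in $L^2$, so their traces converge in $L^2$, and $e\to0$ in $L^2$. The terms $\cN w_t$, $\cK_w$, and $\cF$ converge by the Lipschitz bounds.
\end{proof}

\subsection{Dispersive estimates}
In this subsection, $(w,\beta)$ is an $M$-admissible pair which satisfies \eqref{Ueq}, but not necessarily \eqref{beta}. Put
\[
\cL=\partial_t+i\Lambda^2,\qquad \|g\|_{\cX_N}=\|g\|_{L^\infty_TL^2}+N^{-1}\|\cL g\|_{L^1_TL^2}.
\]
For any $g$, we may split $[0,T]$ into $O(N)$ intervals $I$ with
\begin{equation}\label{split}
|I|\le1/N,\qquad \|\cL g\|_{L^1(I;L^2)}\le\|g\|_{\cX_N}.
\end{equation}
If $g_0$ has frequencies $|k|\lec N$, then $\|e^{-it\Lambda^2}g_0\|_{L^p(I;L^r)}\le C_p\|g_0\|$ for $1/p+1/r=1/2$, $p>2$, and $|I|\le1/N$; see \cite{BGT}. With Duhamel's formula and Bernstein's inequality, this gives, for such frequencies,
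\begin{equation}\label{str}
\|g\|_{L^2_TL^\infty}\le CN^{1/2+\ep}\|g\|_{\cX_N}.
\end{equation}
On the real and imaginary parts, $L$ acts as $\Lambda^2L_0$, where the matrix $L_0$ has the eigenvalues $(-\nu\pm i\sqrt{4-\nu^2})/2$. Hence $|e^{t|k|^2L_0}|\le Ce^{-\nu|k|^2t/2}$. By Young's inequality, $g_t=Lg+r$ implies
\begin{equation}\label{maxreg}
\|\cL g\|_{L^2_TH^{s-1}}+\nu\|g\|_{L^2_TH^{s+1}}\le C\bigl(\|g(0)\|_{H^s}+\|r\|_{L^2_TH^{s-1}}\bigr).
\end{equation}
Thus $\|\cL U\|_{L^2_TH^{\delta-1}}\lec1$ and $\|P_NU\|_{\cX_N}\lec N^{-\delta}$. Since $\|P_N(w_t-m)\|_{L^\infty}\lec N^{-\delta}$ by \eqref{K1}, we get from \eqref{str} that
\begin{equation}\label{bL2}
\|\sfb\|_{L^2(0,T)}\lec1,\qquad\text{and}\qquad\|\bp\|_{L^2_TC^{2/3}}\lec1\quad\text{if }\delta>1/3 .
\end{equation}

We call a curve $\gamma\colon[0,T]\to\TT^2$ \emph{slow} if $\|\dot\gamma\|_{L^2(0,T)}\le1$. The next lemma is the main dispersive estimate.

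\begin{lemma}\label{Lcurve}
If $\delta>1/3$, then every slow curve satisfies
\[
\int_0^T|P_NU(\gamma(t),t)|^2\,dt\lec N^{2/3-2\delta}\log(2N).
\]
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Put $R=N^{1/3}$.

\emph{Step 1: Reduction to a scalar equation.} Let $\bp^\flat=P_{\le N^{1/2}}\bp$, and set
\[
B=\frac12\sum_{|j|\le\log N}(\bp^\flat)^jr_j(D)\tilde P_N,\qquad A=B\Lambda^2=\sum_j c_j\,p_j(D),
\]
where $c_j=(\bp^\flat)^j$. The symbols $p_j$ are real, bounded by $C^{|j|+1}N$, and Lipschitz with the constant $C^{|j|+1}$. The sums over $j$ converge geometrically because $\bp$ is small. We have $\sum_\ell|\ell||\widehat{\bp^\flat}(\ell)|\lec N^{(1-\delta)/2}\le R$ and $\|\partial_t\bp^\flat\|_{L^\infty}\lec N$. Hence, as operators on $L^2$,
\[
\|B\|\lec N^{-1},\qquad \|\partial_tB\|\lec1,\qquad \|A-A^*\|+\|\Lambda^2B-A\|+N^2\|[P_N,B]\|\lec R .
\]
Also $\|\bp-\bp^\flat\|_{L^\infty}\lec R^{-1}\|\bp\|_{C^{2/3}}$. So \eqref{K3} and \eqref{bL2} show that $P_N\cR m-2BP_Nm$ is $O(N^{-4/3-\delta})$ in $L^2_TL^2$. Define
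\[
f=f_1+if_2=N^\delta\bigl(P_N\Lambda^2w+i(1-B)P_Nm\bigr).
\]
This function has frequencies $|k|\sim N$, it satisfies $\|f\|\lec1$, and $|f-N^\delta P_NU|\lec1$. Using $(1-B)^2=1-2B+O(N^{-2})$, \eqref{meq}, \eqref{K1}, and \eqref{F1}, we find
\[
\partial_tf_1=(\Lambda^2-A)f_2+\re g_0,\qquad \partial_tf_2=-(\Lambda^2-A)f_1-\nu\Lambda^2f_2+\im g_0,
\]
where $\|g_0\|\lec R^2(1+\|\bp\|_{C^{2/3}})+\nu N$. Next,
\[
\frac d{dt}\bigl(\|f\|^2+\nu\langle f_1,f_2\rangle\bigr)+\frac\nu2\|\Lambda f\|^2\lec(R+\nu N)\|f\|^2+\|g_0\|\|f\| .
\]
Absorbing $\nu N\|f\|$ gives $\nu N^2\int\|f\|^2dt\lec R^2$. Together with \eqref{maxreg}, this shows that
\begin{equation}\label{feq}
\cL f=iAf+g,\qquad \int_0^T\|g\|\|f\|\,dt\lec R^2,\qquad \|\cL f\|_{L^2_TL^2}\lec N .
\end{equation}
It remains to prove that $\int|f(\gamma(t),t)|^2dt\lec R^2\log R$. We cover $[0,T]$ by $O(R^2)$ intervals $I$ of length at most $R^{-2}$.

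\emph{Step 2: Equidistribution of rays.} For a unit vector $e$, let
\[
n(e)=\sum_{\ell\in\ZZ^2,\ |\ell|\le R}\langle R\,\ell\cdot e\rangle^{-4}\ge1,
\]
and put $n(k)=n(k/|k|)$. The function $n$ changes by at most a constant factor on arcs of length $R^{-2}$. Suppose that $\varpi\ge0$ changes by at most a constant factor on balls of radius $1/R$. Then
\begin{equation}\label{equi}
\int_I\varpi(y+2kt)\,dt\lec R^{-2}n(k)\int_{\TT^2}\varpi,\qquad |k|\sim N .
\end{equation}
Indeed, $\varpi$ is dominated by its convolution with a Fej\'er kernel of spectrum $|\ell|\le R$. We bound $1_I$ by a smooth bump and expand in Fourier series, noting that $R^{-2}|k|\sim R$.

We also have
\begin{equation}\label{n2}
\int_{S^1}n(e)^2\,de\lec\log R .
\end{equation}
To see this, let $|\ell'|\le|\ell|\le R$ and $\ell\neq0$. Since $|\ell\times\ell'|\le R(|\ell\cdot e|+|\ell'\cdot e|)$,
\[
\int_{S^1}\langle R\ell\cdot e\rangle^{-4}\langle R\ell'\cdot e\rangle^{-4}de\lec\langle\ell\times\ell'\rangle^{-2}\int_{S^1}\langle R\ell\cdot e\rangle^{-2}de\lec\frac{\langle\ell\times\ell'\rangle^{-2}}{R|\ell|}.
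\]
For a given $\ell$, each value of $\ell\times\ell'$ is attained by at most $3\gcd(\ell)$ vectors $\ell'$. Finally, $\sum_{0<|\ell|\le R}\gcd(\ell)/|\ell|\lec R\log R$.

\emph{Step 3: The oscillation of the coefficients.} For a fixed $I$, let
\[
o(x)=R^{-1}+\sup_{t\in I}\sup_{y,y'}\frac{|\bp^\flat(y,t)-\bp^\flat(y',t)|}{\langle R|y-x|\rangle^4\langle R|y'-x|\rangle^4},
\]
where $|\cdot|$ is the distance on $\TT^2$. We may take $\varpi=o^2$ in \eqref{equi}. We claim that $\|o\|\lec R^{-1}$.

If $F$ has frequencies $|k|\lec K$, with $K\ge R$, then the local Bernstein inequality gives
\[
\int_{\TT^2}\sup_{t\in I}\sup_y\frac{|F(y,t)|^2}{\langle R|y-x|\rangle^{6}}\,dx\lec\frac{K^2}{R^2}\bigl\|\sup_I|F|\bigr\|^2\lec\frac{K^2}{R^2}\sup_I\bigl(\|F\|^2+R^{-2}\|F\|\|F_t\|\bigr).
\]
Recall that $\bp\in L^\infty_TH^{1+\delta}$ and $\bp_t\in L^\infty_TH^{\delta-1}$. For the frequencies up to $R$, we use the mean value theorem and take $F=R^{-1}\nabla P_{\le R}\bp^\flat$. They contribute $O(R^{-1})$ to $\|o\|$. A dyadic frequency $R\le K\lec N^{1/2}$ contributes $O(R^{-2}K^{1-\delta})$. These sum to $O(R^{-1})$, because $N^{(1-\delta)/2}\le R$.

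\emph{Step 4: Wave packets.} Let $\vartheta\in C_c^\infty(\mathbb R^2)$ have integer translates summing to $1$. For $k\in R\ZZ^2$ with $|k|\sim N$, put $\vartheta_k=\vartheta((D-k)/R)$ and $f_k=\vartheta_kf$. Let $\varphi$ be a bump function at the scale $1/R$ with $\|\varphi\|=1$, and set
\[
\varphi_{k,y}=\varphi(\cdot-y-2kt),\qquad f_{k,y}=\varphi_{k,y}f_k,\qquad y\in\TT^2 .
\]
Then $\sum_k\int\|f_{k,y}\|^2dy\lec\|f\|^2$, and
\begin{gather*}
\cL f_{k,y}=iAf_{k,y}+\varphi_{k,y}\vartheta_kg+i\varphi_{k,y}[\vartheta_k,A]f+e_{k,y},\\
e_{k,y}=i[\varphi_{k,y},A]f_k-2i\nabla\varphi_{k,y}\cdot(\nabla-ik)f_k-i(\Delta\varphi_{k,y})f_k .
\end{gather*}
We have $\|[e^{i\ell\cdot x},A]\|\lec|\ell|$. Hence Parseval's identity in $y$ gives $\sum_k\int\|e_{k,y}\|^2dy\lec R^4\|f\|^2$.

For the other commutator, there is a Schwartz function $\Theta$ such that
\[
[\vartheta_k,c_j]F(x)=\int_{\mathbb R^2}\Theta(h)e^{-ih\cdot k/R}\bigl(c_j(x+h/R)-c_j(x)\bigr)F(x+h/R)\,dh .
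\]
Since $k/R\in\ZZ^2$, Bessel's inequality on each square of side $2\pi$ gives, for $|x-x_0|\lec1/R$,
\[
\sum_k|[\vartheta_k,c_j]F(x)|^2\lec\bigl(|j|(C\ep_0)^{|j|-1}\bigr)^2o(x_0)^2\int\langle h\rangle^{-3}|F(x+h/R)|^2dh .
\]
We take $F=p_j(D)f$, integrate against $o(x_0)^{-2}\varphi(x-x_0)^2$, and sum over $j$. Substituting $x_0=y+2kt$ for each $k$, we obtain
\begin{equation}\label{comm}
\sum_k\int o(y+2kt)^{-2}\|\varphi_{k,y}[\vartheta_k,A]f\|^2dy\lec N^2 .
\end{equation}

Now set
\[
E_I=\sum_kn(k)^{-1}\int\sup_{t\in I}\|f_{k,y}\|^2dy .
\]
We apply the energy inequality to each $f_{k,y}$, using $\|A-A^*\|\lec R$, and sum with the weights $n(k)^{-1}\le1$. By the Cauchy--Schwarz inequality, \eqref{comm}, and \eqref{equi}, the commutator with $\vartheta_k$ contributes at most a constant times
\[
\Bigl(\sum_kn(k)^{-2}\int\sup_I\|f_{k,y}\|^2\int_Io(y+2kt)^2\,dt\,dy\Bigr)^{1/2}(R^{-2}N^2)^{1/2}\lec R^{-2}N\|o\|E_I^{1/2}\lec E_I^{1/2}.
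\]
The other terms contribute $O(1+\int_I\|g\|\|f\|dt)$. Therefore, by \eqref{feq},
\begin{equation}\label{EI}
\sum_IE_I\lec R^2 .
\end{equation}

Let $\varpi_t(x)=\langle R|x-\gamma(t)|\rangle^{-4}$. On $I$, the curve moves by at most $1/R$, so these weights are comparable. Since $\int\varphi_{k,y}^2dy=1$, \eqref{equi} gives
\begin{equation}\label{mass}
NR\int_I\int\varpi_t|f_k|^2dx\,dt\lec NR\int\!\!\int_I\varpi_t(y+2kt)\|f_{k,y}\|^2dt\,dy\lec n(k)\int\sup_I\|f_{k,y}\|^2dy .
\end{equation}

\emph{Step 5: Summation over directions.} Group the points $k$ into sectors $S$ of aperture $R^{-2}$, and put $f_S=\sum_{k\in S}f_k$. Let $n(S)$ be the value of $n$ at a direction in $S$. Choose $\varrho$ with spectrum in $|\ell|\le R$, such that $\varrho(0)=1$ and $|\nabla^j\varrho|\lec R^j\langle R|x|\rangle^{-2}$ for $j\le2$. Set
\[
F(x,t)=\varrho(x)f_S(x+\gamma(t),t).
\]
Its frequencies $\ell$ satisfy $|\ell|\sim N$ and lie within $O(R)$ of a ray. Only $O(R^2)$ of them have $|\ell|^2$ in a given interval of length $NR$. Thus
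\[
\sup_s\sum_\ell\bigl((NR)^2+(s+|\ell|^2)^2\bigr)^{-1}\lec N^{-2}.
\]
Extend $F$ beyond each endpoint $t_0$ of $[0,T]$ by $e^{-NR|t-t_0|}e^{-i(t-t_0)\Lambda^2}F(t_0)$. Plancherel's theorem in $t$ and the Cauchy--Schwarz inequality in $\ell$ give
\[
R^2\int_0^T|F(0,t)|^2dt\lec NR\|F\|^2_{L^2_TL^2}+(NR)^{-1}\|\cL F\|^2_{L^2_TL^2}+\|F(0)\|^2+\|F(T)\|^2 .
\]
The products of the translated $f_k$ with $\varrho$ or its derivatives have boundedly overlapping spectra. Also, $\int\varpi_t|\nabla f_k|^2\lec N^2\int\varpi_t|f_k|^2$. Hence the right side is at most a constant times
\[
NR\sum_{k\in S}\int_0^T\!\!\int\varpi_t|f_k|^2+\frac1{NR}\int_0^T\bigl(\|\cL f_S\|^2+N^2|\dot\gamma|^2\|f_S\|^2\bigr)dt+\|f_S(0)\|^2+\|f_S(T)\|^2 .
\]
Divide by $n(S)^2$ and sum over $S$. By \eqref{mass}, \eqref{EI}, and \eqref{feq}, the result is $O(R^2)$. Finally, by \eqref{n2},
\[
\int_0^T|f(\gamma,t)|^2dt\le\Bigl(\sum_SR^{-2}n(S)^2\Bigr)\sum_S\frac{R^2}{n(S)^2}\int_0^T|f_S(\gamma,t)|^2dt\lec R^2\log R .\qedhere
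\]
\end{proof}

If $\nu>0$, then \eqref{maxreg} and Bernstein's inequality give $\|P_NU\|_{L^2_TL^\infty}\lec\nu^{-1}N^{-\delta}$. We interpolate this bound in case (B), and Lemma~\ref{Lcurve} in case (A), with the trivial bound $T^{1/2}N^{1-\delta}$. In both cases, every slow curve satisfies
\begin{equation}\label{curve}
\bigl\|\bigl(|P_N\Lambda^2w|+|P_Nw_t|\bigr)(\gamma(t),t)\bigr\|_{L^2(0,T)}\le\mathsf A\,N^{-\alpha-2\ep},
\end{equation}
where $\mathsf A\to0$ as $T\to0$. The rate depends only on $M$, and in case (B) on $\nu$.

\subsection{The vorticity estimate}
We start with an identity. Suppose that $(w,\beta)$ are smooth in space and depend on a parameter $s$; we do not require $\PP\beta=\beta$. Let $u$ be given by \eqref{vel}, and let $\xi=\xi[\partial_sw]$. With $\partial_s$ and $\partial_t$ taken at a fixed Eulerian point, define
\[
F=\partial_su-\partial_t\xi+\xi\cdot\nabla_yu-u\cdot\nabla_y\xi .
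\]
This field is divergence-free. It is also tangent to $\partial\Omega(t)$, being the commutator of $\partial_s+\xi\cdot\nabla_y$ and $\partial_t+u\cdot\nabla_y$, which are both tangent to the moving boundary. Thus $F$ equals its Leray projection in $\Omega(t)$. Let $\omega=\curl_yu$. Modulo gradients, we have $\partial_t\xi\equiv0$, $\xi\cdot\nabla_yu\equiv\omega\times\xi-u\cdot\nabla_y\xi$, and $\partial_su\equiv a^T\partial_s\beta-\omega\times\partial_s\eta$. Therefore, $F=F_1+F_2$, where
\begin{equation}\label{curv}
F_1=a^T(I-\cT_0G)\partial_s\beta,\qquad F_2=a^T(I-\cT_0G)(\nabla\eta)^T\bigl(\omega\times(\xi-\partial_s\eta)-2v\cdot\nabla_y\xi\bigr).
\end{equation}

For a diffeomorphism $X$ of $\Omega$, write $X_*\beta=(\nabla X^{-1})^T\beta\circ X^{-1}$.

\begin{lemma}\label{Lflow}
Let an $M$-admissible pair satisfy \eqref{curve}, with $\mathsf A+MT^{1/2}$ sufficiently small. Then $V$ generates a flow $X(t)$ of diffeomorphisms of $\overline\Omega$ with $\|X(t)-\id\|_{C^{1,\alpha}}\le1/2$. For $\beta_0=\PP\beta_0\in C^{1,\alpha}$, the function $\hat\beta=\PP X_*\beta_0$ is the unique solution in $L^\infty_TC^{1,\alpha}$ of
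\[
\hat\beta_t+\PP(\curl\hat\beta\times V)=0,\qquad\hat\beta(0)=\beta_0,
\]
and $\|\hat\beta(t)\|_{C^{1,\alpha}}\le C\|\beta_0\|_{C^{1,\alpha}}$.
\end{lemma}

\begin{proof}
\emph{Step 1: Regularization.} For $\lambda\ge1$, let $w^\lambda$ be a smooth Fourier truncation of $w$ to $|k|<\lambda$, so that $w^1=0$. Extend $\beta$ across $\partial\Omega$, and let $\beta^\lambda$ be its convolution with an even mollifier at the scale $1/\lambda$. We apply \eqref{curv} to $(w^\lambda,\beta^\lambda)$ with $s=\log\lambda$. Note that $\partial_sw^\lambda$ has frequency $\sim\lambda$.

For $p=1,2$, consider the regular norms
\[
\|F\|_{E_p}=\sup_{\gamma\text{ slow}}\Bigl\|\sup_{|y|\le1/\lambda}\sup_z|F(\gamma(t)+y,z,t)|\Bigr\|_{L^p(0,T)} .
\]
Replacing $1/\lambda$ by $C/\lambda$ gives equivalent norms. For $n\le3$, set
\[
\|F\|_{\cB^n_p}=\sum_{|j|\le n}\lambda^{-|j|}\|\partial^jF\|_{E_p^\ep},\qquad
\|F\|_{\cB^n_\infty}=\sum_{|j|\le n}\lambda^{-|j|}\|\partial^jF\|_{L^\infty_TC^\ep(\overline\Omega)} .
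\]
Then $\cB_2^n\cdot\cB_2^n\subset\cB_1^n$ and $\cB^n_\infty\cdot\cB_p^n\subset\cB_p^n$. The operator $\cT_0^\circ$ is bounded on these spaces, since it commutes with $\nabla_x$, and the vertical derivatives are recovered from $\Delta\phi=\dv F$. As $\|\nabla\psi[w^\lambda]\|_{\cB^3_\infty}\le C\ep_0$, the same holds for $\cT_0$.

For $N\lec\lambda$, the supremum of $|\nabla\chi[P_Nh]|$ over $z$ and $|y|\le1/\lambda$ is dominated by $CN^2\langle Nx\rangle^{-3}*|P_Nh|$. Translates of slow curves are slow. Hence \eqref{curve} gives, with $\mathsf A_1=\mathsf A+MT^{1/2}$,
\begin{gather*}
\|v^\lambda\|_{\cB^2_2}+\|\omega^\lambda\|_{\cB^2_2}\le C\mathsf A_1,\qquad \|\xi\|_{\cB^3_2}+\|\partial_s\eta\|_{\cB^3_2}\le C\mathsf A_1\lambda^{-2-\alpha-\ep},\\
\|\xi\|_{\cB^3_\infty}\le C\ep_0\lambda^{-1-\alpha-\ep},\qquad\|\partial_s\beta^\lambda\|_{\cB^2_\infty}\le CM\lambda^{\ep-1-\alpha}.
\end{gather*}
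By \eqref{curv},
\begin{equation}\label{Fbounds}
\|F_2\|_{\cB^2_1}\le C\mathsf A_1^2\lambda^{-1-\alpha-\ep},\qquad\|F_1\|_{\cB^2_\infty}\le CM\lambda^{\ep-1-\alpha}.
\end{equation}
Interpolating between $C^\ep$ and $C^{2,\ep}$, we also get $\|\nabla_y^nF_1\|_{L^\infty}\le CM\lambda^{n-1-\alpha}$ for $n=1,2$.

\emph{Step 2: The change of variables.} For each fixed $t$, solve
\[
\partial_s\Phi^\lambda=\xi\circ\Phi^\lambda,\qquad \Phi^1=\id .
\]
Then $\Phi^\lambda(t)$ maps $\Omega$ onto the domain below $1+w^\lambda(t)$. By the bound for $\xi$ in $\cB^3_\infty$,
\begin{equation}\label{Phi}
\|\Phi^\lambda-\id\|_{C^{1,\alpha}}\le C\ep_0,\qquad\|\nabla^n\Phi^\lambda\|_{L^\infty}\le C\lambda^{n-1-\alpha-\ep}\quad(n=2,3),
\end{equation}
and $|\Phi^{\lambda'}-\Phi^\lambda|\le C/\lambda$ for $\lambda'\ge\lambda$. The field
\[
B^\lambda=(\nabla\Phi^\lambda)^{-1}(u^\lambda\circ\Phi^\lambda-\partial_t\Phi^\lambda)
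\]
is tangent to $\partial\Omega$. Direct differentiation gives
\[
\partial_sB^\lambda=H^\lambda:=(\nabla\Phi^\lambda)^{-1}F\circ\Phi^\lambda,
\]
and $B^1=\PP\beta^1$ is bounded by $CM$ in $C^2$.

Fix $\lambda'$, and let $Y$ be the flow of $B^{\lambda'}$. Then $t\mapsto\Phi^{\lambda'}(Y(b,t),t)$ is a trajectory of $u^{\lambda'}$ for each $b\in\overline\Omega$. Its horizontal projection $\gamma$ is slow. Otherwise, stop $\gamma$ at the time $t_*$ when $\int_0^{t_*}|\dot\gamma|^2=1$. The stopped curve is slow, so $1\le\|v^{\lambda'}\|_{E_2}\le C\mathsf A_1$, which is a contradiction.

For $\lambda\le\lambda'$, the map $\Phi^\lambda$ sends the ball of radius $2/\lambda$ about $Y(b,t)$ to within $C/\lambda$ of this trajectory. Hence \eqref{Fbounds} and \eqref{Phi} imply
\[
\int_0^T\sup_{|y-Y(b,t)|\le2/\lambda}|\nabla^nH^\lambda(y,t)|\,dt\le C\mathsf A_1\lambda^{n-1-\alpha},\qquad n=1,2 .
\]
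Here the extra $\lambda^\ep$ in the bound for $F_1$ itself is absorbed by \eqref{Phi}, since $F_1$ is multiplied by higher derivatives of $\Phi^\lambda$. Integrating in $s$, we get $\int_0^T|\nabla B^{\lambda'}(Y(b,t),t)|dt\le C\mathsf A_1$. Thus $|\nabla Y-I|\le C\mathsf A_1$, and $|Y(b,t)-Y(b',t)|\le2|b-b'|$. Consequently,
\[
\int_0^T|\nabla B^{\lambda'}(Y(b,t),t)-\nabla B^{\lambda'}(Y(b',t),t)|\,dt\le C\mathsf A_1\int_1^\infty\min\{\lambda^{-\alpha},\lambda^{1-\alpha}|b-b'|\}\frac{d\lambda}\lambda\le C\mathsf A_1|b-b'|^\alpha .
\]
By Gronwall's inequality, $\|Y-\id\|_{C^{1,\alpha}}\le C\mathsf A_1$. The flow of $V^{\lambda'}$ is
\[
X^{\lambda'}(t)=\eta^{\lambda'}(t)^{-1}\circ\Phi^{\lambda'}(t)\circ Y(t)\circ\Phi^{\lambda'}(0)^{-1}\circ\eta^{\lambda'}(0).
\]
Therefore, $\|X^{\lambda'}-\id\|_{C^{1,\alpha}}\le C(\ep_0+\mathsf A_1)\le1/2$.

\emph{Step 3: Passage to the limit.} We have $V^\lambda\to V$ in $L^2$. By the interior div-curl estimates, $V^\lambda$ is bounded in $L^\infty_TC^{1,\alpha}$ on compact subsets of $\Omega$. Since the maps $X^\lambda$ are uniformly bi-Lipschitz, a trajectory starting in $\Omega$ stays in a compact subset which does not depend on $\lambda$. Hence $X^\lambda$ converges pointwise, and thus in $C^1$, to the flow $X$ of $V$.

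The equation for $\hat\beta$ says that $\hat\beta_t+\curl\hat\beta\times V$ is a gradient in $\Omega$. By Kelvin's theorem, applied in the interior, this holds with the datum $\beta_0$ exactly when $\hat\beta-X_*\beta_0$ is a gradient. Finally, $\curl\hat\beta=((\det\nabla X)^{-1}\nabla X\curl\beta_0)\circ X^{-1}$, and \eqref{divcurl} gives the bound.
\end{proof}

\begin{lemma}\label{Lflowdiff}
Let two pairs satisfy the assumptions of Lemma~\ref{Lflow} and $\|\sfb\|_{L^2(0,T)}\lec1$. If $\beta_0$ and $\tilde\beta_0$ are bounded by $M$ in $C^{1,\alpha}$, then
\[
\|\PP X_*\beta_0-\PP\tilde X_*\tilde\beta_0\|_{L^\infty_TL^2}\lec\|\beta_0-\tilde\beta_0\|+\|w-\tilde w\|_{L^\infty_TH^1}+T\|\beta-\tilde\beta\|_{L^\infty_TL^2}.
\]
\end{lemma}

\begin{proof}
Join the two pairs, and the two data, by segments with a parameter $s\in[0,1]$. The assumptions are preserved, since they are convex. Regularize at a level $\lambda$ as above, and omit $\lambda$ from the notation. Let $Z=\eta\circ X$, so that $Z_t=u\circ Z$. With $\xi=\xi[\partial_sw]$, the field $\varrho=\partial_sZ-\xi\circ Z$ solves $\varrho_t=(\nabla_yu\circ Z)\varrho+F\circ Z$. Equivalently,
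\[
\partial_t\bigl((\nabla Z)^{-1}\varrho\bigr)=(\nabla Z)^{-1}F\circ Z .
\]
Let $W=w-\tilde w$. We have $\|\xi\|+\|\partial_s\eta\|+\|\nabla_y\xi\|_{\cH^{-\mu,0}}\lec\|W\|_{H^1}$, since $\nabla_y\xi$ is controlled by $\nabla_x\xi$. So \eqref{curv} and \eqref{F1} give $\|F\|\lec\|\partial_s\beta\|+\sfb\|W\|_{H^1}$. As $Z$ is bi-Lipschitz,
\[
\|\partial_sX\|\lec\|W\|_{L^\infty_TH^1}+\int_0^T\|\partial_s\beta\|\,dt .
\]
Finally,
\[
\partial_s\PP X_*\beta_0=\PP\bigl(X_*\partial_s\beta_0-\curl(X_*\beta_0)\times(\partial_sX\circ X^{-1})\bigr),
\]
and $\curl(X_*\beta_0)$ is bounded. Integrate in $s$ and let $\lambda\to\infty$.
\end{proof}

\subsection{Conclusion of the proofs of Propositions~\ref{P01} and~\ref{P02}}

\begin{proof}[Proof of Proposition~\ref{P01}]
Since $\nu>0$, we may use the estimates of case (B). Consider the set of $\beta=\PP\beta\in C([0,T];L^2)$ with $\|\beta\|_{L^\infty_TC^{1,\alpha}}\le C_0M/2$. It is complete in $C([0,T];L^2)$. The semigroup $e^{tL}$ maps $H^{\delta-1}$ to $H^\delta$ with norm $O((\nu t)^{-1/2})$, and $\cQ$ is bounded and Lipschitz. Thus, for small $T$ and each $\beta$ in this set, the contraction principle gives a solution $U\in C([0,T];H^\delta)$ of \eqref{Ueq}, and $(w,\beta)$ is $C_0M$-admissible. By \eqref{curve} and Lemma~\ref{Lflow}, the map $\beta\mapsto\PP X_*\beta_0$ preserves the set if $C_0$ is large.

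For two solutions of \eqref{Ueq}, Duhamel's formula, \eqref{Qdiff}, and \eqref{bL2} give
\begin{equation}\label{damped}
\|U-\tilde U\|_{L^\infty_TH^{-1}}\le C\|U(0)-\tilde U(0)\|_{H^{-1}}+C_{M,\nu}T^{1/2}\bigl(\|U-\tilde U\|_{L^\infty_TH^{-1}}+\|\beta-\tilde\beta\|_{L^\infty_TL^2}\bigr).
\end{equation}
Together with Lemma~\ref{Lflowdiff}, this shows that the map is a contraction for small $T$. Its fixed point solves \eqref{beta} by Lemma~\ref{Lflow}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P02}]
By \eqref{curve} and Lemma~\ref{Lflow}, $\|\beta(t)\|_{C^{1,\alpha}}\le C\|\beta(0)\|_{C^{1,\alpha}}$. Also, \eqref{beta} and \eqref{Qdiff} give
\begin{equation}\label{duh}
\|\beta(t)-\beta(t')\|+\|U(t)-e^{(t-t')L}U(t')\|_{H^{-1}}\lec t-t',\qquad t'\le t .
\end{equation}
For $0<h\le t$, apply Proposition~\ref{P03} to the solution and its translate by $h$. With \eqref{duh}, we get
\[
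\|U(t)-U(t-h)\|_{H^{-1}}\le C\|(e^{hL}-1)U(0)\|_{H^{-1}}+C_Mh .
\]
By \eqref{duh} again, $(e^{hL}-1)U(t)=e^{hL}(U(t)-U(t-h))+O(h)$ in $H^{-1}$. For $h>t$, we use $U(t)=e^{tL}U(0)+O(t)$ instead. Thus, for all $h>0$,
\begin{equation}\label{env}
\|(e^{hL}-1)U(t)\|_{H^{-1}}\le C\|(e^{hL}-1)U(0)\|_{H^{-1}}+C_M\min\{h,T\}.
\end{equation}
Since $L=\Lambda^2L_0$, rescaling $h$ at each frequency shows that, uniformly in $\nu\in[0,1]$,
\begin{equation}\label{equiv}
\int_0^\infty\|(e^{hL}-1)U\|_{H^{-1}}^2\frac{dh}{h^{2+\delta}}\approx\|U\|_{H^\delta}^2 .
\end{equation}
Hence $\|U(t)\|_{H^\delta}\le C\|U(0)\|_{H^\delta}+C_MT^{(1-\delta)/2}$, which gives the bound for small $T_0$. Finally, $U$ is continuous in $H^{-1}$, and the right side of \eqref{env} does not depend on $t$. So $U$ is continuous in $H^\delta$ by \eqref{equiv} and dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{T01}: Uniqueness}\label{sec4}

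We begin with an estimate for three-wave interactions.

\begin{lemma}\label{Lres}
Let $A_1,A_2,A_3\ge0$ have unit norm in $\ell^2(\ZZ^2)$ and be supported in $|k|\lec N$, with one of them supported in $|k|\sim N$. Let $\Psi=\pm|k_1|^2\pm|k_2|^2\pm|k_3|^2$, with any signs. Then, for $\ell\in\ZZ^2$,
\[
\sum_{k_1+k_2+k_3=\ell}\frac{A_1(k_1)A_2(k_2)A_3(k_3)}{1+|\Psi|/N}\lec N^{1/4+\ep}\Bigl(1+\frac{|\ell|^2}N\Bigr)^{3/4}.
\]
\end{lemma}

\begin{proof}
Without the denominator, the sum is $O(N)$. This suffices if $|\ell|\gtrsim N$, or if all the signs agree. Otherwise, after relabeling,
\[
\pm\Psi=|k_3|^2-|k_1|^2-|k_2|^2=2p\cdot p'-|\ell|^2,\qquad p=k_1-\ell,\quad p'=k_2-\ell,
\]
and we may assume that $|p|\le|p'|\sim N$. The terms with $p=0$ contribute $O(1)$.

Consider the terms with $|p|\sim K$ and $|p\cdot p'|\le H$, where $H\ge N$. Divide the plane into sectors of aperture $\min\{1,H/(KN)\}$. Each sector for $p$ is paired with $O(1)$ almost perpendicular sectors for $p'$, and conversely. Given such a pair and the value of $p+p'$, the point $p$ lies in a rectangle with sides $O(H/N)$ and $O(\min\{K,1+H/K\})$. This rectangle contains $O(H^{3/2}/N)$ lattice points. By the Cauchy--Schwarz inequality, first within each pair and then over the pairs, these terms contribute $O(N^{1/4}(H/N)^{3/4})$ to the sum without the denominator. Take $H=2^jN+|\ell|^2$, multiply by $2^{-j}$, and sum over $j\ge0$ and over dyadic $K$.
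\end{proof}

\begin{proof}[Proof of Proposition~\ref{P03}]
Put
\[
f=\Lambda^{-1}(U-\tilde U),\qquad \sfD=\|f\|_{L^\infty_TL^2}+\|\beta-\tilde\beta\|_{L^\infty_TL^2}.
\]
By Lemmas~\ref{Lflow} and~\ref{Lflowdiff}, for small $T_0$ we have
\begin{equation}\label{Dbound}
\sfD\lec\|f\|_{L^\infty_TL^2}+\|\beta(0)-\tilde\beta(0)\| .
\end{equation}
In case (B), the proposition now follows from \eqref{damped}. Assume (A). By \eqref{Qdiff}, \eqref{maxreg}, and \eqref{bL2},
\begin{equation}\label{fX}
\|\cL f\|_{L^2_TH^{-1}}+\sup_N\|P_Nf\|_{\cX_N}\lec\sfD .
\end{equation}

\emph{Step 1: The modified energy.} For $\sigma\geq0$, write $g_\sigma=e^{-\sigma\Lambda^2}g$. Let $U^s=\tilde U+s(U-\tilde U)$, and define the symmetric real bilinear forms
\[
S_\sigma(g,g')=\int_0^1\cK''(U^s_\sigma)[\Lambda g,\Lambda g']\,ds,\qquad S^-_\sigma(g,g')=\tfrac12\bigl(S_\sigma(g,g')-S_\sigma(ig,ig')\bigr).
\]
They obey the bound \eqref{K2}. Moreover, $S^-_\sigma(ig,g')=S^-_\sigma(g,ig')$ and $S_\sigma^-(g,ig)=S_\sigma(g,ig)$.

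The $L^2$ gradient of $\cK$ in $U$ is $\nabla\cK=\Lambda^{-2}\cK_w+i\cK_m$, so \eqref{Ueq} reads
\[
U_t=-i\Lambda^2(U+\nabla\cK)-i\nu\Lambda^2w_t+i\cF .
\]
Since $f\in L^\infty_TH^{1+\delta}$, we may test the equation for $f$ with $f$. The damping contributes
\[
-\nu\|m-\tilde m\|^2-\nu\langle\cK_m-\tilde\cK_m,m-\tilde m\rangle\le\tfrac14\|\cK_m-\tilde\cK_m\|^2\lec\|f\|^2 .
\]
Using \eqref{Qdiff} for $\cF$, we obtain
\begin{equation}\label{energy}
\frac12\frac d{dt}\|f\|^2\le S_0(f,if)+C_M\sfb\,\sfD^2 .
\end{equation}

Let $\sigma_0\in(0,1)$ be small, to be chosen below, and set
\[
\mathcal C=\int_0^{\sigma_0}S^-_\sigma(f_\sigma,f_\sigma)\,d\sigma .
\]
By \eqref{K2}, $|\mathcal C|\lec\sigma_0^{1/2}\sfD^2$. We have $\partial_tf_\sigma=i\partial_\sigma f_\sigma+(\cL f)_\sigma$. Integrating by parts in $\sigma$ gives
\begin{equation}\label{Cdot}
\begin{aligned}
\frac{d\mathcal C}{dt}+S_0(f,if)={}&S_{\sigma_0}(f_{\sigma_0},if_{\sigma_0})+2\int_0^{\sigma_0}S^-_\sigma(f_\sigma,(\cL f)_\sigma)\,d\sigma\\
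&+\int_0^{\sigma_0}\bigl((\partial_tS^-_\sigma)(f_\sigma,f_\sigma)-(\partial_\sigma S^-_\sigma)(f_\sigma,if_\sigma)\bigr)\,d\sigma .
\end{aligned}
\end{equation}
This identity is justified by first integrating over $\sigma\ge\sigma_1$ and then letting $\sigma_1\to0$; the estimates below are uniform in $\sigma_1$. The first term on the right is $O(\sigma_0^{-1/2}\sfD^2)$. The second is at most a constant times
\[
\int_0^\infty\|f_\sigma\|_{H^1}\|(\cL f)_\sigma\|\,d\sigma\lec\|f\|\,\|\cL f\|_{H^{-1}} .
\]
By \eqref{fX}, their time integrals are $O(T^{1/2}\sigma_0^{-1/2}\sfD^2)$.

\emph{Step 2: The terms with $\cK'''$.} We have $\partial_\sigma U^s_\sigma=-\Lambda^2U^s_\sigma$ and $\partial_tU^s_\sigma=-i\Lambda^2U^s_\sigma+(\cL U^s)_\sigma$. Hence the integral over $[0,t]$ of the last term in \eqref{Cdot} is an average in $s$ of a finite sum of expressions
\begin{equation}\label{tri}
\int_0^{\sigma_0}\!\!\int_0^t\cK'''(U^s_\sigma)[H_1,H_2,H_3]\,dt'\,d\sigma .
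\end{equation}
Up to factors $\pm1$ or $\pm i$, here $H_2$ and $H_3$ equal $\Lambda f_\sigma$, and $H_1$ is $\Lambda^2U^s_\sigma$ or $(\cL U^s)_\sigma$. Localize each $H_i$ to a dyadic frequency $N_i$, and let $N=\max N_i$.

Split each $H_i$ into an increment of $w$ and an increment of $m$, and let $j$ be the number of increments of $w$. Since $\cK$ is quadratic in $m$, we have $j\in\{1,2,3\}$. The integrand is then a multiple of a form $\cI_{w^s_\sigma}$, with $j-1$ arguments equal to $m^s_\sigma$. Its three other arguments are $g_i=\re\Lambda^{-1}H_i$ for an increment of $w$, and $g_i=\im H_i$ for an increment of $m$. By $\|g_i\|_{\cX_N}$ we mean the norm of the corresponding complex function $\Lambda^{-1}H_i$ or $H_i$.

Suppose first that $H_1$ comes from $\Lambda^2U^s_\sigma$. By \eqref{fX} and $\|P_KU^s\|_{\cX_K}\lec K^{-\delta}$,
\begin{equation}\label{sizes}
\prod_{i=1}^3\|g_i\|_{\cX_N}\lec e^{-c\sigma N^2}N^{4-\delta-j}\sfD^2 .
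\end{equation}
Also, $\|m^s_\sigma\|_{B^\ep_{\infty,\infty}}\lec\sigma^{-(1-\delta+\ep)/2}$, and
\[
\int_0^{\sigma_0}\sigma^{-(j-1)(1-\delta+\ep)/2}e^{-c\sigma N^2}d\sigma\lec\sigma_0^\ep N^{-2+(j-1)(1-\delta)+C\ep}.
\]
We use \eqref{phys}, with $g_2$ in $L^2_TL^\infty$ and the other two in $L^2_TL^2$ and $L^\infty_TL^2$. By \eqref{str}, the localized expression \eqref{tri} is at most a constant times
\begin{equation}\label{crude}
\sigma_0^\ep N^{1/2-j\delta+C\ep}\sfD^2 .
\end{equation}
This suffices for $j\ge2$. If $H_1$ comes from $(\cL U^s)_\sigma$, then $\|\cL U^s\|_{L^2_TH^{\delta-1}}\lec1$ improves the bound for $g_1$ in $L^2_TL^2$ by at least $N^{-1/2}$. This suffices for all $j$.

It remains to treat $j=1$ with $H_1$ coming from $\Lambda^2U^s_\sigma$. Split $[0,t]$ into $O(N)$ intervals $I$ on which \eqref{split} holds for all three complex functions. On each $I$, fix $t_I\in I$ and put $w^\flat=P_{\le N^{1/2}}w^s_\sigma(t_I)$. For $t'\in I$,
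\[
\|\Lambda(w^s_\sigma(t')-w^\flat)\|_{B^\ep_{\infty,\infty}}\lec N^{(\ep-\delta)/2}+|I|N^{(2+\ep-\delta)/2}\lec N^{(\ep-\delta)/2}.
\]
We replace $w^s_\sigma$ by $w^\flat$. By the mean value theorem and \eqref{phys}, the error is bounded by \eqref{crude} times this factor, that is, by $\sigma_0^\ep N^{(1-3\delta)/2+C\ep}\sfD^2$.

The form $\cI_{w^\flat}$ does not depend on time on $I$. Since $w^\flat$ has frequencies $O(N^{1/2})$, the sequence $\kappa$ in \eqref{four} satisfies $\sum_\ell\kappa(\ell)(1+|\ell|/N^{1/2})^2\le C$; indeed, this weight is submultiplicative. By Duhamel's formula and \eqref{split}, each $g_i$ is a superposition of free waves and their conjugates, restricted to subintervals of $I$, with total $L^2$ mass $O(\|g_i\|_{\cX_N})$. On any subinterval, the integral of $e^{it'\Psi}$ is $O(N^{-1}(1+|\Psi|/N)^{-1})$. So \eqref{four} and Lemma~\ref{Lres} give
\[
\Bigl|\int_I\cI_{w^\flat}(g_1,g_2,g_3)\,dt'\Bigr|\lec N^{-2}N^{1/4+\ep}\prod_i\|g_i\|_{\cX_N}.
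\]
We sum over $I$, use \eqref{sizes}, and integrate in $\sigma$. The result is $O(\sigma_0^\ep N^{1/4-\delta+C\ep}\sfD^2)$.

Since $\delta>1/3$ and $\ep$ is small, each of these bounds has a negative power of $N$. There are $O(\log^2(2N))$ dyadic triples for each $N$. Thus \eqref{tri} is $O(\sigma_0^\ep\sfD^2)$.

\emph{Step 3: Conclusion.} Adding \eqref{energy} and \eqref{Cdot} and integrating in time, we obtain
\[
\|f\|_{L^\infty_TL^2}^2\le\|f(0)\|^2+C_M\bigl(\sigma_0^\ep+T^{1/2}\sigma_0^{-1/2}\bigr)\sfD^2 .
\]
We insert \eqref{Dbound}, and choose first $\sigma_0$ and then $T_0$ small depending on $M$. This gives the first estimate of the proposition, and \eqref{Dbound} then gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T01}: Uniqueness and continuous dependence]
Consider another solution with the same data, bounded in the norms of \eqref{class}. Its displacement is continuous in $H^{2+\delta'}$, and its $\beta$ is bounded in $C^{1,\alpha}$ by \eqref{divcurl}. Hence it is admissible on a short interval, where it solves \eqref{beta} and \eqref{Ueq} by Lemma~\ref{Lequiv}. By Proposition~\ref{P03}, it agrees with the constructed solution for a short time. The constructed solution satisfies $\|w\|_{H^{2+\delta'}}\le3\ep_0/4$ on $[0,T]$. Thus the argument can be restarted at any time up to which the two agree, and they coincide on $[0,T]$.

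If the data converge as in the statement, then $U^n(0)\to U(0)$ in $H^\delta$ and $\beta^n(0)\to\beta(0)$ in $L^2$. By Proposition~\ref{P03}, $(U^n,\beta^n)\to(U,\beta)$ in $C([0,T];H^{-1}\times L^2)$. By \eqref{env}, the part $h\le h_0$ of the integral \eqref{equiv} for $U^n(t)$ tends to zero as $h_0\to0$, uniformly in $n$ and $t$. The part $h\ge h_0$ of the same integral for $U^n(t)-U(t)$ tends to zero as $n\to\infty$, uniformly in $t$. Hence $U^n\to U$ in $C([0,T];H^\delta)$. The convergence of $(w,w_t,v)$ follows from $w_t=m-\cR m$ and \eqref{vel}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlKT} T.~Alazard, I.~Kukavica, and A.~Tuffaha, \emph{Global-in-time weak solutions for an inviscid free surface fluid-structure problem without damping}, Ann. PDE \textbf{11} (2025).

\bibitem{AM} T.~Alazard and G.~M\'etivier, \emph{Paralinearization of the Dirichlet to Neumann operator, and regularity of three-dimensional water waves}, Comm. Partial Differential Equations \textbf{34} (2009), 1632--1704.

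\bibitem{ASY} T.~Alazard, C.~Shao, and H.~Yang, \emph{Global well-posedness of a 2D fluid-structure interaction problem with free surface}, arXiv:2504.00213.

\bibitem{AMc} D.G.~Andrews and M.E.~McIntyre, \emph{An exact theory of nonlinear waves on a Lagrangian-mean flow}, J. Fluid Mech. \textbf{89} (1978), 609--646.

\bibitem{AKT} M.S.~Ayd{\i}n, I.~Kukavica, and A.~Tuffaha, \emph{A free boundary inviscid model of flow-structure interaction}, arXiv:2501.12515.

\bibitem{BKMT} A.~Balakrishna, I.~Kukavica, B.~Muha, and A.~Tuffaha, \emph{Inviscid fluid interacting with a nonlinear two-dimensional plate}, Interfaces Free Bound. \textbf{27} (2025), 141--175.

\bibitem{BHHT} I.~Bejenaru, S.~Herr, J.~Holmer, and D.~Tataru, \emph{On the 2D Zakharov system with $L^2$ Schr\"odinger data}, Nonlinearity \textbf{22} (2009), 1063--1089.

\bibitem{BGT} N.~Burq, P.~G\'erard, and N.~Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. \textbf{126} (2004), 569--605.

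\bibitem{CDEG} A.~Chambolle, B.~Desjardins, M.J.~Esteban, and C.~Grandmont, \emph{Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate}, J. Math. Fluid Mech. \textbf{7} (2005), 368--404.

\bibitem{GH} C.~Grandmont and M.~Hillairet, \emph{Existence of global strong solutions to a beam-fluid interaction system}, Arch. Ration. Mech. Anal. \textbf{220} (2016), 1283--1333.

\bibitem{H} M.N.~Huxley, \emph{Area, lattice points, and exponential sums}, Oxford University Press, 1996.

\bibitem{KoT} H.~Koch and D.~Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. \textbf{58} (2005), 217--284.

\bibitem{KT} I.~Kukavica and A.~Tuffaha, \emph{A free boundary inviscid model of flow-structure interaction}, arXiv:2205.12103.

\bibitem{T} T.~Tao, \emph{Geometric renormalization of large energy wave maps}, Journ\'ees \'Equations aux D\'eriv\'ees Partielles (2004), Exp. No.~XI.

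\bibitem{WaY} L.~Wan and J.~Yang, \emph{Low regularity well-posedness for two-dimensional hydroelastic waves}, arXiv:2512.22040.

\bibitem{WY} W.~Wang and L.~Yang, \emph{Global well-posedness for a damped two-dimensional fluid-beam system}, arXiv:2610.18310.

\end{thebibliography}

\end{document}
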